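\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gt}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Rb}{\overline{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Flows of \texorpdfstring{$\gt$}{G2}-structures on contact Calabi--Yau $7$-manifolds:\\ a short proof via parallel torsion}
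\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lotay, S\'a Earp and Saavedra solved the Laplacian coflow, the Laplacian flow and the Hitchin flow on contact Calabi--Yau $7$-manifolds, and found the singularity types of the first two. We give a short, self-contained proof of their four theorems. One time-independent connection preserves every $\gt$-structure that occurs, and its torsion is parallel. This yields a single inequality from which Types I, IIb and III are all read off, without evaluating the torsion tensor, its derivative or the Riemann curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

A $\gt$-structure on a $7$-manifold $M$ is a positive $3$-form $\varphi$. It induces a metric $g$, an orientation and a dual $4$-form $\psi=*\varphi$, and its failure to be parallel is recorded by a $2$-tensor $T$, the full torsion tensor. Flows of $\gt$-structures are designed to reduce this torsion. Explicit solutions are among the few sources of information on their singularities, and a basic family of them was found on contact Calabi--Yau manifolds by Lotay, S\'a Earp and Saavedra \cite{LSS}. This note simplifies the proof of their results.

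\subsection{Laplacian coflow}

The \emph{Laplacian coflow} goes back to Karigiannis, McKay and Tsui \cite{KMT}. With the sign used in \cite{LSS}, and with $\Delta_t$ the Hodge Laplacian of the metric $g_t$ of $\varphi_t$, it reads
\begin{equation}\label{eq:coflow}
\partial_t\psi_t=\Delta_t\psi_t .
\end{equation}
Solutions on the Heisenberg group, the flat model for the geometry below, were studied in \cite{BFF}.

\subsection{Laplacian flow}

Bryant's \emph{Laplacian flow} \cite{Bry} evolves the $3$-form instead:
\begin{equation}\label{eq:flow}
\partial_t\varphi_t=\Delta_t\varphi_t .
\end{equation}
Most of its theory concerns closed $\varphi_t$. The solutions considered here are \emph{coclosed}, meaning that $\rd\psi_t=0$.

\subsection{Singularities}

Following \cite{LW,Che,LSS}, attach to a $\gt$-structure with Levi-Civita connection $\nabla$ the function
\[
\Lambda=\big(|Rm|^2+|T|^4+|\nabla T|^2\big)^{1/2}.
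\]
Along a flow on a compact manifold, $\Lambda(t)$ denotes its maximum at time $t$.

\begin{definition}
Let $[0,\tau)$ be the maximal forward interval of a solution on a compact manifold. For $\tau<\infty$, the singularity has \emph{Type I} if $(\tau-t)\Lambda(t)$ is bounded on $[0,\tau)$, and \emph{Type IIa} if not. For $\tau=\infty$, it has \emph{Type III} if $t\Lambda(t)$ is bounded on $[0,\infty)$, and \emph{Type IIb} if not.
\end{definition}

\subsection{Hitchin flow}

The \emph{Hitchin flow} \cite{Hit} is the system
\begin{equation}\label{eq:hitchin}
\partial_t\psi_t=\rd\varphi_t,\qquad \rd\psi_t=0 .
\end{equation}
It says that the $\mathrm{Spin}(7)$-form $\Phi=\rd t\wedge\varphi_t+\psi_t$ on spacetime is closed.

\subsection{Outline and main results}

The four theorems below are those of \cite{LSS}. They share the following setup, explained in \S\ref{ss:cCY}.
\begin{equation}\label{S}\tag{S}
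\parbox{.88\textwidth}{$(M^7,\eta,\Upsilon)$ is a contact Calabi--Yau manifold. On $\cD=\ker\eta$ it has transverse metric $g_\cD$, K\"ahler form $\omega=\rd\eta$ and volume form $\vol_\cD=\omega^3/6$. A number $\epsilon>0$ is fixed, and the initial $\gt$-structure is $\varphi_0=\epsilon\eta\wedge\omega+\Re\Upsilon$.}
\end{equation}

\begin{thmx}[Laplacian coflow]\label{thm:A}
Assume \eqref{S}, and let $p=(1+10\epsilon^2t)^{1/10}$ for $t>-\frac1{10\epsilon^2}$. Then
\begin{equation}\label{eq:A}
\begin{aligned}
\varphi_t&=\epsilon p^{-1}\eta\wedge\omega+p^3\Re\Upsilon, &\qquad \psi_t&=\tfrac12p^4\omega^2-\epsilon\eta\wedge\Im\Upsilon,\\
g_t&=\epsilon^2p^{-6}\eta^2+p^2g_\cD, & \vol_t&=\epsilon p^3\eta\wedge\vol_\cD
\end{aligned}
\end{equation}
is a coclosed solution of \eqref{eq:coflow} through $\varphi_0$. It is immortal, and becomes singular as $t\searrow-\frac1{10\epsilon^2}$.
\end{thmx}

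\begin{thmx}[Laplacian flow]\label{thm:B}
Assume \eqref{S}, and let $q=(1-8\epsilon^2t)^{-1/2}$ for $t<\frac1{8\epsilon^2}$. Then
\begin{equation}\label{eq:B}
\begin{aligned}
\varphi_t&=\epsilon q\,\eta\wedge\omega+\Re\Upsilon, &\qquad \psi_t&=\tfrac12\omega^2-\epsilon q\,\eta\wedge\Im\Upsilon,\\
g_t&=\epsilon^2q^2\eta^2+g_\cD, & \vol_t&=\epsilon q\,\eta\wedge\vol_\cD
\end{aligned}
\end{equation}
is a coclosed solution of \eqref{eq:flow} through $\varphi_0$. It is ancient, and becomes singular as $t\nearrow\frac1{8\epsilon^2}$.
\end{thmx}

\begin{thmx}[Singularities]\label{thm:C}
Assume \eqref{S} with $M$ compact.
\begin{itemize}
\item[(a)] The infinite-time singularity of \eqref{eq:A} has Type III if $g_\cD$ is flat, and Type IIb otherwise.
\item[(b)] The finite-time singularity of \eqref{eq:B} has Type I.
\end{itemize}
\end{thmx}

\begin{thmx}[Hitchin flow]\label{thm:D}
Assume \eqref{S}, and let $r=(1+\frac52\epsilon t)^{1/5}$ for $t\in I=(-\frac2{5\epsilon},\infty)$. With $r$ in place of $p$, the formulae \eqref{eq:A} give a solution of \eqref{eq:hitchin} through $\varphi_0$, which is a time reparametrisation of the coflow solution. It induces on $I\times M$ the Calabi--Yau structure
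\[
\widehat\omega=\epsilon r^{-3}\rd t\wedge\eta+r^2\omega,\qquad
\widehat g=\rd t^2+\epsilon^2r^{-6}\eta^2+r^2g_\cD,\qquad
\widehat\Upsilon=(r^3\rd t+i\epsilon\eta)\wedge\Upsilon .
\]
The metric $\widehat g$ is incomplete and $\Hol(\widehat g)\subseteq\SU(4)$.\footnote{This corrects two misprints in the arXiv statement in \cite{LSS}, which has $r$ for $r^3$ in $\vol_t$, and the full Sasakian metric for $g_\cD$ in $\widehat g$.}
\end{thmx}

\begin{remark}[What is simplified]
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D} are checked by substitution. For these we keep the ansatz of \cite{LSS} and only shorten the calculation, to a few lines each.

The real work lies in Theorem \ref{thm:C}. Its proof in \cite{LSS} finds the torsion forms, converts them to $T$ using Bryant's operator $\mathrm{j}_\varphi$ and $\SU(3)$ identities, differentiates $T$, and imports connection and curvature matrices from \cite{LS}. The later papers \cite{SSS,DS}, on other flows, also work through the torsion forms. We replace all of these steps by Lemma \ref{lem:parallel}, a general estimate which uses only the formula for a change of connection. We also solve no differential equation and use no decomposition of forms into $\gt$-types.
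\end{remark}

\begin{remark}[Earlier work]
The connection we use is that of Tanaka and Webster \cite{Tan,Web}. Its difference from the Levi-Civita connection is written as an explicit matrix in \cite[Corollary 3.4]{LS}, which is the closest precedent for our argument. The resulting behaviour of the curvature is familiar from the canonical variation of a Riemannian submersion \cite[Chapter 9]{Bes}. Connections with parallel torsion are also an established tool in $\gt$-geometry; see \cite{Fri}. Our contribution is the observation that parallelism alone controls all three terms of $\Lambda$, so that none has to be computed. As noted in \cite{LSS}, the metric in Theorem \ref{thm:D} is an instance of the Calabi ansatz; compare \cite{CF,Fre}.
\end{remark}

Section \ref{sec:prelim} proves the general estimate and constructs the connection. Sections \ref{sec:coflow}, \ref{sec:flow} and \ref{sec:hitchin} treat the three flows in turn.

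\section{Preliminaries on \texorpdfstring{$\gt$}{G2}-structures}\label{sec:prelim}

\subsection{\texorpdfstring{$\gt$}{G2}-structures and their torsion}

Consider a coframe $e^1,\dots,e^7$, and put
\begin{equation}\label{eq:model}
\theta=e^1,\qquad \sigma=e^{23}+e^{45}+e^{67},\qquad \Omega=(e^2+ie^3)\wedge(e^4+ie^5)\wedge(e^6+ie^7).
\end{equation}
A $3$-form is a $\gt$-structure if at each point it equals $\varphi=\theta\wedge\sigma+\Re\Omega$ for some coframe. That coframe is then oriented and orthonormal, and
\begin{equation}\label{eq:star}
*(\theta\wedge\sigma)=\tfrac12\sigma^2,\qquad \psi=\tfrac12\sigma^2-\theta\wedge\Im\Omega .
\end{equation}
The full torsion tensor is the contraction $T_{im}=\frac1{24}(\nabla_i\varphi_{jkl})\,\psi_m{}^{jkl}$. Equivalently, $\nabla_i\varphi_{jkl}=T_i{}^m\psi_{mjkl}$; see \cite{Kar}. Below, $C$ denotes an absolute constant, which may change from line to line.

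\begin{lemma}\label{lem:parallel}
Let $\varphi$ be a $\gt$-structure, and let $\nb$ be a connection on $TM$ with torsion $\Theta$ and curvature $\Rb$. If $\nb\varphi=0$ and $\nb\Theta=0$, then at every point
\[
\big|\,\Lambda-|\Rb|\,\big|\le C|\Theta|^2,
\]
where the norms are those of the metric of $\varphi$.
\end{lemma}

\begin{proof}
Since $\nb$ preserves $\varphi$, it preserves $g$ and $\psi$. Hence $\nabla=\nb+A$, where
\begin{equation}\label{eq:koszul}
2g(A_XY,Z)=-g(\Theta(X,Y),Z)+g(\Theta(Y,Z),X)-g(\Theta(Z,X),Y).
\end{equation}
Indeed, this $A_X$ is skew and $A_XY-A_YX=-\Theta(X,Y)$, so $\nb+A$ is metric and torsion-free. By \eqref{eq:koszul}, $\nb A=0$ and $|A|\le C|\Theta|$.

If $S$ is a $\nb$-parallel tensor, then $\nabla_XS=A_X\cdot S$, with $A_X$ acting as a derivation. So $\nabla S$ is again $\nb$-parallel. Taking $S=\varphi$ and contracting with $\psi$ shows that $T$ is $\nb$-parallel and $|T|\le C|\Theta|$. We may therefore take $S=T$, and obtain $|\nabla T|\le C|\Theta|^2$. Finally, because $\nb A=0$, the formula for the curvature of $\nb+A$ reduces to
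\begin{equation}\label{eq:curv}
Rm(X,Y)=\Rb(X,Y)+A_{\Theta(X,Y)}+[A_X,A_Y].
\end{equation}
Thus the triple $(Rm,\,T\otimes T,\,\nabla T)$, whose norm is $\Lambda$, lies within $C|\Theta|^2$ of $(\Rb,0,0)$.
\end{proof}

\subsection{Contact Calabi--Yau manifolds}\label{ss:cCY}

These manifolds were introduced in \cite{TV}, and their $\gt$-structures appear in \cite{HV}. We use the normalisation of \cite{LSS}.

\begin{definition}
A \emph{contact Calabi--Yau $7$-manifold} is a Sasakian manifold $(M^7,\eta^2+g_\cD)$, with contact form $\eta$ and transverse K\"ahler form $\omega=\rd\eta$, together with a closed transverse $(3,0)$-form $\Upsilon$ satisfying $\frac i8\Upsilon\wedge\overline\Upsilon=\frac16\omega^3$.
\end{definition}

We need one standard fact of K\"ahler geometry (cf.~\cite[Chapter 6]{Joy}):
\begin{equation}\label{CY}\tag{CY}
\parbox{.86\textwidth}{if both forms of an $\SU(n)$-structure $(\omega,\Upsilon)$ on a $2n$-manifold are closed, then both are parallel for the Levi-Civita connection.}
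\end{equation}
Indeed, $\rd\Upsilon=0$ makes the almost complex structure integrable and $\Upsilon$ holomorphic, $\rd\omega=0$ makes the metric K\"ahler, and a holomorphic volume form of constant length on a K\"ahler manifold is parallel.

Let $\xi$ be the Reeb field. Locally its orbits are the fibres of a submersion $\pi$ onto a $6$-manifold $N$. The tensors $g_\cD,\omega,\Upsilon$ descend to $N$, where they are parallel by \eqref{CY}. Let $Rm^\cD$ be the transverse curvature, that is, the curvature of $N$ viewed on $\cD\cong\pi^*TN$ and extended by zero on $\xi$. We write $|Rm^\cD|_\cD$ for its norm with respect to $g_\cD$.

\begin{lemma}\label{lem:TW}
Near each point of $M$ there is a connection $\nb$ which preserves $\xi,\eta,\omega,\Upsilon$, and has torsion $\Theta=\omega\otimes\xi$ and curvature $\Rb=Rm^\cD$.
\end{lemma}

\begin{proof}
On $TM=\mathbb{R}\xi\oplus\pi^*TN$, set $\nb\xi=0$ and pull back the Levi-Civita connection of $N$. Only the torsion needs checking. Let $X,Y$ be horizontal lifts of vector fields on $N$. Since the connection on $N$ is torsion-free, $\Theta(X,Y)=-\eta([X,Y])\,\xi=\omega(X,Y)\,\xi$. Also $\Theta(\xi,X)=0$, since $\nb_\xi X$, $\nb_X\xi$ and $[\xi,X]$ all vanish.
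\end{proof}

\section{The Laplacian coflow solution}\label{sec:coflow}

\subsection{Solving the flow}

For constants $f,h>0$, put
\[
\theta=f\eta,\qquad\sigma=h^2\omega,\qquad\Omega=h^3\Upsilon,\qquad\kappa=f/h^2 .
\]
At each point $(\theta,\sigma,\Omega)$ has the form \eqref{eq:model}. We therefore get a $\gt$-structure, the ansatz of \cite{LSS}, with
\begin{equation}\label{eq:ansatz}
\begin{aligned}
\varphi&=fh^2\eta\wedge\omega+h^3\Re\Upsilon,&\qquad \psi&=\tfrac12h^4\omega^2-fh^3\eta\wedge\Im\Upsilon,\\
g&=f^2\eta^2+h^2g_\cD,&\vol&=fh^6\eta\wedge\vol_\cD .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:d}
The structure \eqref{eq:ansatz} satisfies
\[
\rd\psi=0,\qquad\rd\varphi=\kappa\sigma^2,\qquad\Delta\psi=2\kappa^2\sigma^2,\qquad\Delta\varphi=4\kappa^2\theta\wedge\sigma .
\]
In particular, $|\rd\varphi|$ is a fixed positive multiple of $\kappa$.
\end{lemma}

\begin{proof}
The first two identities follow from $\rd\theta=\kappa\sigma$, $\rd\sigma=0$, $\rd\Omega=0$ and $\sigma\wedge\Omega=0$. By \eqref{eq:star} we then have $\Delta\psi=\rd{*}\rd\varphi=\rd(2\kappa\,\theta\wedge\sigma)=2\kappa^2\sigma^2$, and $\Delta\varphi=*\Delta\psi=4\kappa^2\theta\wedge\sigma$.
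\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The family \eqref{eq:A} is \eqref{eq:ansatz} with $h=p$ and $f=\epsilon p^{-3}$, so $\kappa=\epsilon p^{-5}$. Since $p'/p=\epsilon^2p^{-10}=\kappa^2$,
\[
\partial_t\psi_t=2(p'/p)\,\sigma^2=2\kappa^2\sigma^2=\Delta_t\psi_t .
\]
As $t\searrow-\frac1{10\epsilon^2}$ we have $\kappa\to\infty$, so $|\rd\varphi_t|$ blows up and the solution cannot be continued.
\end{proof}

\subsection{Curvature and torsion}

The next estimate does not involve any flow equation.

\begin{prop}\label{prop:key}
At every point, the structure \eqref{eq:ansatz} satisfies
\begin{equation}\label{eq:key}
\big|\,\Lambda-h^{-2}|Rm^\cD|_\cD\,\big|\le C\kappa^2 .
\end{equation}
\end{prop}

\begin{proof}
Whatever $f$ and $h$ are, the connection of Lemma \ref{lem:TW} preserves $\varphi$ and $\Theta=\omega\otimes\xi$. In the metric $f^2\eta^2+h^2g_\cD$ we have $|\Theta|=fh^{-2}|\omega|_\cD=\sqrt6\,\kappa$ and $|\Rb|=h^{-2}|Rm^\cD|_\cD$. Now apply Lemma \ref{lem:parallel}.
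\end{proof}

\subsection{Singularity analysis}

For compact $M$, set $K=\max_M|Rm^\cD|_\cD$. Thus $K=0$ exactly when $g_\cD$ is flat.

\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
For $t\ge0$ we have $t\kappa^2=\epsilon^2t/(1+10\epsilon^2t)\le\frac1{10}$. Taking maxima over $M$ in \eqref{eq:key} gives
\[
\left|\,t\Lambda(t)-\frac{Kt}{(1+10\epsilon^2t)^{1/5}}\right|\le C .
\]
So $t\Lambda(t)$ is bounded if $K=0$, and tends to infinity if $K>0$.
\end{proof}

\begin{remark}
Although no theorem needs it, the exact expressions for $\Lambda$ in \cite{LSS} can be recovered as well. Since $\Theta=\kappa\,\sigma\otimes\theta^\sharp$, the tensors $T\otimes T$, $\nabla T$ and $Rm-\Rb$ are $\kappa^2$ times tensors with fixed numerical components in the coframe \eqref{eq:model}. By \eqref{eq:koszul} and \eqref{eq:curv}, the restriction of $g((Rm-\Rb)(X,Y)Z,W)$ to $\cD$ is $\kappa^2(\frac34\sigma\otimes\sigma-\frac18\sigma\wedge\sigma)$. The first term is orthogonal to $\Rb$ because $\Rb$ takes values in $\mathfrak{su}(3)$, and the second is orthogonal to $\Rb$ by the first Bianchi identity on $N$. Hence $\Lambda^2=h^{-4}|Rm^\cD|_\cD^2+c\kappa^4$ for an absolute constant $c$, which is positive because $\rd\varphi\neq0$.
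\end{remark}

\section{The Laplacian flow solution}\label{sec:flow}

\subsection{Solving the flow}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The family \eqref{eq:B} is \eqref{eq:ansatz} with $h=1$ and $f=\kappa=\epsilon q$. Since $q'/q=4\epsilon^2q^2=4\kappa^2$, Lemma \ref{lem:d} gives
\[
\partial_t\varphi_t=(q'/q)\,\theta\wedge\sigma=4\kappa^2\theta\wedge\sigma=\Delta_t\varphi_t .
\]
As $t\nearrow\frac1{8\epsilon^2}$ we have $\kappa\to\infty$, so $|\rd\varphi_t|$ blows up and the solution cannot be continued.
\end{proof}

\subsection{Singularity analysis}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
Here $\tau=\frac1{8\epsilon^2}$, $h=1$ and $(\tau-t)\kappa^2=\frac18$. By \eqref{eq:key}, $(\tau-t)\Lambda(t)\le K\tau+C$ on $[0,\tau)$.
\end{proof}

\begin{remark}
On compact $M$, neither \eqref{eq:A} nor \eqref{eq:B} is self-similar. The number $\int_M|\rd\varphi|^7\vol$ is unchanged by rescalings and diffeomorphisms. For \eqref{eq:ansatz} it is proportional to $\kappa^7fh^6=(f/h)^8$, which varies along both solutions.
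\end{remark}

\section{The Hitchin flow solution}\label{sec:hitchin}

The two subsections below together prove Theorem \ref{thm:D}.

\subsection{Solving the flow}

Take $h=r$ and $f=\epsilon r^{-3}$ in \eqref{eq:ansatz}. Then $2r'/r=\epsilon r^{-5}=\kappa$, so by Lemma \ref{lem:d}
\[
\partial_t\psi_t=2(r'/r)\,\sigma^2=\kappa\sigma^2=\rd\varphi_t,\qquad \rd\psi_t=0 .
\]
Both $p$ and $r$ are increasing diffeomorphisms from their time intervals onto $(0,\infty)$. Hence $p^{-1}\circ r$ is a change of time which turns the coflow solution into this one.

\subsection{Calabi--Yau structure}

On $I\times M$ we have
\[
\widehat\omega=\rd t\wedge\theta+\sigma,\qquad\widehat\Upsilon=(\rd t+i\theta)\wedge\Omega .
\]
This is the standard $\SU(4)$-structure in the coframe $\rd t,e^1,\dots,e^7$, so its metric is $\rd t^2+g_t=\widehat g$. Expanding gives $\frac12\widehat\omega^2+\Re\widehat\Upsilon=\rd t\wedge\varphi_t+\psi_t$, which is the $\mathrm{Spin}(7)$-form of the flow.

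Since $(r^2)'=\epsilon r^{-3}$, we have $\widehat\omega=\rd(r^2\eta)$. Also $\rd\widehat\Upsilon=i\epsilon\,\omega\wedge\Upsilon=0$. By \eqref{CY} the structure is Calabi--Yau and $\Hol(\widehat g)\subseteq\SU(4)$. Finally, for any $x\in M$ the curve $t\mapsto(t,x)$, $-\frac2{5\epsilon}<t\le0$, has finite length and leaves every compact set. So $\widehat g$ is incomplete.\qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{KMT12}

\bibitem[BFF17]{BFF} L. Bagaglini, M. Fern\'andez and A. Fino, \emph{Laplacian coflow on the $7$-dimensional Heisenberg group}, arXiv:1704.00295.

\bibitem[Bes87]{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Bry06]{Bry} R. L. Bryant, \emph{Some remarks on $\gt$-structures}, Proceedings of the G\"okova Geometry--Topology Conference 2005 (2006), 75--109.

\bibitem[Che18]{Che} G. Chen, \emph{Shi-type estimates and finite-time singularities of flows of $\gt$ structures}, Q. J. Math. \textbf{69} (2018).

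\bibitem[CF07]{CF} D. Conti and A. Fino, \emph{Calabi--Yau cones from contact reduction}, arXiv:0710.4441.

\bibitem[DS26]{DS} S. Dwivedi and R. Singhal, \emph{Solutions and singularities of the Ricci-harmonic flow and Ricci-like flows of $\gt$-structures}, arXiv:2601.16832.

\bibitem[Fre16]{Fre} M. Freibert, \emph{$\SU(4)$-holonomy via the left-invariant hypo and Hitchin flow}, arXiv:1612.06736.

\bibitem[Fri06]{Fri} T. Friedrich, \emph{$\gt$-manifolds with parallel characteristic torsion}, arXiv:math/0604441.

\bibitem[HV15]{HV} G. Habib and L. Vezzoni, \emph{Some remarks on Calabi--Yau and hyper-K\"ahler foliations}, Differential Geom. Appl. \textbf{41} (2015).

\bibitem[Hit01]{Hit} N. Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. \textbf{288} (2001), 70--89.

\bibitem[Joy00]{Joy} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

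\bibitem[Kar09]{Kar} S. Karigiannis, \emph{Flows of $\gt$-structures, I}, Q. J. Math. \textbf{60} (2009), 487--522.

\bibitem[KMT12]{KMT} S. Karigiannis, B. McKay and M.-P. Tsui, \emph{Soliton solutions for the Laplacian co-flow of some $\gt$-structures with symmetry}, Differential Geom. Appl. \textbf{30} (2012), 318--333.

\bibitem[LS21]{LS} J. D. Lotay and H. N. S\'a Earp, \emph{The heterotic $\gt$ system on contact Calabi--Yau $7$-manifolds}, arXiv:2101.06767.

\bibitem[LSS21]{LSS} J. D. Lotay, H. N. S\'a Earp and J. Saavedra, \emph{Flows of $\gt$-structures on contact Calabi--Yau $7$-manifolds}, arXiv:2111.01841.

\bibitem[LW17]{LW} J. D. Lotay and Y. Wei, \emph{Laplacian flow for closed $\gt$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. \textbf{27} (2017), 165--233.

\bibitem[SSS24]{SSS} H. N. S\'a Earp, J. Saavedra and C. Suan, \emph{Laplacian coflows of $\gt$-structures on contact Calabi--Yau $7$-manifolds}, arXiv:2406.15254.

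\bibitem[Tan75]{Tan} N. Tanaka, \emph{A differential geometric study on strongly pseudo-convex manifolds}, Kinokuniya, 1975.

\bibitem[TV08]{TV} A. Tomassini and L. Vezzoni, \emph{Contact Calabi--Yau manifolds and special Legendrian submanifolds}, Osaka J. Math. \textbf{45} (2008), 127--147.

\bibitem[Web78]{Web} S. M. Webster, \emph{Pseudo-Hermitian structures on a real hypersurface}, J. Differential Geom. \textbf{13} (1978), 25--41.

\end{thebibliography}

\end{document}
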